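\documentclass[pra,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\wt}{\omega_\text{tr}}
\newcommand{\wz}{\omega_z}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\A}{{\bf A}}
\newcommand{\Z}{\mathcal Z}
\newcommand{\M}{\mathcal M}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Deconfinement of interacting rotating quantum gases to all orders in the virial expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the thermodynamics of interacting quantum gases in two- (2D) and three-dimensional (3D) harmonic traps as the rotation frequency $\wz$ reaches the trap frequency $\wt$. We prove that every virial coefficient $b_n$ is analytic across this deconfinement point, in a region $\beta^2|\wt^2-\wz^2|<1/(16n^4)$ that does not depend on the interaction. The proof covers finite-range potentials and contact interactions at any scattering length, including the unitary Fermi gas. At deconfinement, $b_n$ equals $1/n$ times the virial coefficient of a uniform gas in a magnetic field. This establishes, order by order, the simple pole of $\ln\Z$ recently proposed for nonrelativistic conformal field theories. For repulsive or superstable potentials of finite range we obtain the pole and its residue without expanding in the fugacity. We also show that rotation drops out of every $b_n$ in the weak-trap limit, and we give all the $b_n$ in closed form at first order in the coupling.
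\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Ultracold atoms allow the interaction strength, the temperature and the angular momentum of a quantum gas to be varied independently~\cite{Bloch}. Rapid rotation is a particularly interesting regime. When the rotation frequency $\wz$ approaches the trap frequency $\wt$, the centrifugal force cancels the confinement, and the atoms move like charges in a magnetic field~\cite{Cooper,Fetter}.

Most studies of this deconfinement limit concern low temperatures. At high temperatures, Berger, Morrell and Drut~\cite{BMD} calculated all the virial coefficients $b_n$ of the ideal rotating gas. They found that the $b_n$ stay finite at $\wz=\wt$, although the partition function $\Z$ diverges, and that the gas becomes effectively uniform and two-dimensional. They treated interactions through $b_3$, in a weak-coupling approximation. Earlier, Mulkerin {\it et al.}~\cite{Mulkerin1,Mulkerin2} used few-body spectra to find that $b_2$ and $b_3$ of the unitary Fermi gas become independent of rotation in a weak trap. The leading virial coefficients have also been studied within the lowest Landau level~\cite{Hofmann}.

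The same limit controls the large-spin spectrum of nonrelativistic conformal field theories. Following work on relativistic theories~\cite{Anand}, Lee~\cite{Lee} proposed that $\ln\Z$ always has a simple pole in $\wt^2-\wz^2$, with a residue that depends on the theory. This proposal, called semi-universality, rests on a formal derivative expansion and on examples. For the virial series it requires a large cancellation: the $n$-body partition function diverges as $(\wt-\wz)^{-n}$, and all but one of these powers must drop out of the logarithm.

In this work we prove that the cancellation occurs for every $n$ and at any coupling. In fact $b_n$ continues analytically through the deconfinement point, where it is fixed by the equation of state of a uniform gas in a magnetic field [Eqs.~(\ref{Eq:Region}) and~(\ref{Eq:bDL})]. The proof uses neither few-body spectra nor a projection onto Landau levels. It also extends the rotation independence of Refs.~\cite{Mulkerin1,Mulkerin2} to all orders [Eq.~(\ref{Eq:Weak})]. For finite-range potentials we then go beyond the virial region and find the residue at arbitrary fugacity [Eq.~(\ref{Eq:Residue})]. For contact interactions our results hold order by order in the fugacity.

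%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hamiltonian and formalism}

We consider two species of bosons, or two species of fermions, in $d=2$ or $3$ dimensions, with $\hbar=k_\text{B}=m=1$. In the rotating frame,
\beq
\hat H=\sum_i\left[\tfrac12{\bf p}_i^2+\tfrac12\wt^2\x_i^2\right]-\wz\hat L_z+\hat V_\text{int}.
\eeq
The interaction is of one of two types.
\begin{itemize}
\item[(A)] A contact interaction between unlike particles, with any scattering length $a$. We allow fermions in 2D and 3D (including $1/a=0$) and bosons in 2D. Bosons in 3D are excluded because of the Thomas collapse.
\item[(B)] Radial pair potentials that vanish for $r>r_0$ and are bounded outside an optional hard core.
\end{itemize}
In case (A) we set $r_0=0$.

Let $\omega_\pm=\wt\pm\wz$, $\kappa=\omega_+\omega_-$ and $\A(\x)=\wz\,\hat{\bf z}\times\x$. Completing the square gives
\beq
\label{Eq:Hmag}
\hat H=\sum_i\left[\tfrac12\big({\bf p}_i-\A(\x_i)\big)^2+V(\x_i)\right]+\hat V_\text{int},
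\eeq
which describes unit charges in a magnetic field $2\wz$ and in the potential
\beq
\label{Eq:Vsoft}
V(\x)=\frac12\sum_{j=1}^D\kappa_jx_j^2 .
\eeq
Here $\kappa_1=\kappa_2=\kappa$ and $\kappa_3=\wt^2$, but we will treat $\wz$ and the $\kappa_j$ as independent variables. The integer $D$ counts the directions in which the confinement is to be removed. For the weak-trap limit, $D=d$. For the deconfinement limit, $D=2$, and in 3D the axial potential $\wt^2x_3^2/2$ is then kept as a fixed additional term in Eq.~(\ref{Eq:Hmag}).

%%%%%%%%%%%%%%
\subsection{Thermodynamics and the virial expansion}

With fugacity $z=e^{\beta\mu}$ and canonical partition functions $Q_N$, the virial coefficients are defined by the formal series
\beq
\ln\Z=\ln\sum_{N\ge0}Q_Nz^N=\sum_{n\ge1}c_nz^n,\qquad c_n=Q_1b_n .
\eeq
The one-body partition function is~\cite{BMD}
\beq
\label{Eq:Q1}
Q_1=\frac{[2\sinh(\beta\wt/2)]^{2-d}}{2\sinh(\beta\omega_+/2)\sinh(\beta\omega_-/2)} .
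\eeq
As in Ref.~\cite{BMD}, the coefficients of the angular momentum and of the moment of inertia are
\beq
L_n=\frac1{Q_1}\frac{\partial c_n}{\partial(\beta\wz)},\qquad
I_n=\frac1{Q_1}\frac{\partial^2c_n}{\partial(\beta\wz)^2}.
\eeq

We write $c_n(\Lambda)$ for the coefficient obtained when Dirichlet walls confine the first $D$ coordinates of each particle to a region $\Lambda$. For $V=0$, the pressure $P$ of the uniform gas has the formal expansion
\beq
\label{Eq:pn}
\beta P=\sum_np_n(\wz)z^n,\qquad p_n=\lim\frac{c_n(\Lambda)}{|\Lambda|},
\eeq
where the limit is over growing cubes of integer side. Its existence is part of our result.

Below, $C$ and $q$ denote constants that may change from line to line. They may depend on $n$, $\beta$, the interaction, the fixed axial potential and an upper bound on $|\re\wz|$. They never depend on $\Lambda$, $V$ or $\im\wz$. Particle numbers satisfy $N\le n$ until Sec.~\ref{Sec:AllZ}.

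%%%%%%%%%%%%%%
\subsection{Energy functional and basic bounds}

Both types of interaction can be described by trial functions $\psi=Fu$, where $u$ is smooth, has compact support and obeys the required statistics. Without external fields the energy is
\beq
\label{Eq:Form}
h(\psi)=\int F^2\left(\tfrac12|\nabla u|^2+W|u|^2\right).
\eeq
In case (B), $F=1$, $W$ is the potential energy, and $u$ vanishes near configurations with overlapping cores.

In case (A) we use a weight, in the spirit of Ref.~\cite{AHS}. We require $u$ to vanish near configurations in which three particles coincide, and set
\beq
F=\prod_\sigma f(r_\sigma),\qquad W=-\sum_\sigma\frac{\nabla^2f}{f}(r_\sigma),
\eeq
where $\sigma$ runs over unlike pairs with separation $r_\sigma>0$. The function $f$ is smooth and positive. Near $r=0$ it equals the zero-energy scattering solution, $\ln(a/r)$ in 2D or $1/r-1/a$ in 3D, so that $W$ is bounded. It equals 1 beyond a radius that is less than 1 and so small that, on the support of $u$, no particle has two others within that radius. The Appendix shows that this defines the standard contact Hamiltonian, whatever the choice of $f$.

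External fields enter through $\nabla_i\to\nabla_i-i\A(\x_i)$ and through additions to $W$. We include the fixed axial potential, if present, in $h$. Dirichlet walls restrict the support of $u$, and each Hamiltonian is defined by closing its form. Equation~(\ref{Eq:Form}) is gauge covariant. It also shows that $\Z$ factorizes over two regions separated by more than $r_0$: the weight $F$ is then a product, $W$ is a sum, and product functions span a dense set.

The only further property of the interaction that we need is the following. Let $\|\psi\|_h^2=h(\psi)+\lambda\|\psi\|^2$, with $\lambda$ large, and define the current
\beq
J_\A(\psi)=\sum_i\int F^2\,\A(\x_i)\cdot\im(\bar u\nabla_iu).
\eeq
There are exponents $t,\theta\in(0,1]$ such that, for every smooth field $\A$,
\beq
\label{Eq:Basic}
\begin{aligned}
\|\psi\|_{H^t}&\le C\|\psi\|_h,\\
|J_\A(\psi)|&\le C\|\A\|_{C^1}\|\psi\|^\theta\|\psi\|_h^{2-\theta}.
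\end{aligned}
\eeq
Here $H^t$ is the Sobolev space of order $t$. In case (B) these bounds hold with $t=\theta=1$, by the Cauchy--Schwarz inequality. In case (A) the kinetic energy is infinite, and we prove them in the Appendix.

\subsubsection{Real rotation frequency}

Let $h_0$ and $H_0$ be the form and the Hamiltonian for real $\wz$ and $V=0$. We first show that
\beq
\label{Eq:Lower}
h_0(\psi)\ge-C\|\psi\|^2
\eeq
in all of space, even though $\A$ is unbounded.

For each $Y=(\y_1,\dots,\y_N)\in\mathbb Z^{dN}$, form the product of identical nonnegative bump functions of radius 2 centered at the $\y_i$, and symmetrize it in the particle positions. Normalizing these functions gives a partition of unity $\sum_Y\chi_Y^2=1$ with $\sum_Y|\nabla\chi_Y|^2\le C$. Equation~(\ref{Eq:Form}) yields the IMS localization formula~\cite{CFKS},
\beq
\label{Eq:IMS}
h_0(\psi)=\sum_Y\left[h_0(\chi_Y\psi)-\tfrac12\big\||\nabla\chi_Y|\psi\big\|^2\right].
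\eeq
Each connected component of the union of the balls $|\x-\y_i|<4$ has diameter at most $8N$. On each component we gauge away the value of $\A$ at one of its points. The remaining field, cut off between radii 3 and 4, has a $C^1$ norm bounded independently of $Y$. Hence $h_0(\chi_Y\psi)\ge-C\|\chi_Y\psi\|^2$ by Eq.~(\ref{Eq:Basic}), and Eq.~(\ref{Eq:Lower}) follows.

We will also multiply elements of the closed form domain by smooth symmetric functions $\chi$ that are bounded together with their gradients. This operation is continuous: rescale so that $|\chi|\le1/2$, and apply the localization formula and Eq.~(\ref{Eq:Lower}) to $\chi$ and $(1-\chi^2)^{1/2}$.

Now let $\Lambda$ lie in the cube of side $\ell\ge1$ centered at the origin. There $\A$ may be replaced by a field with $\|\A\|_{C^1}\le C\ell$, and Eq.~(\ref{Eq:Basic}) gives
\beq
h_0(\psi)\ge\tfrac12\|\psi\|_h^2-C\ell^{2/\theta}\|\psi\|^2 .
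\eeq
A convex combination with Eq.~(\ref{Eq:Lower}) yields $h_0(\psi)\ge\frac12\ell^{-2/\theta}\|\psi\|_h^2-C\|\psi\|^2$. The norm $\|\psi\|_h$ controls the $H^t$ norm and the axial potential. Comparison with a fractional Laplacian, by the min-max principle, therefore gives
\beq
\label{Eq:TraceReal}
\tr\,e^{-\tau H_0}\le C\ell^q,\qquad \beta/2\le\tau\le\beta .
\eeq

\subsubsection{Complex rotation frequency and potential}

In the same region $\Lambda$ we now allow $\wz$ and the bounded potential $V$ to be complex. The form
\beq
\tilde h=h-\wz L_z+\sum_i\left[\tfrac12\wz^2r_{\perp i}^2+V(\x_i)\right],
\eeq
with $r_\perp^2=x_1^2+x_2^2$, is sectorial by Eq.~(\ref{Eq:Basic}), and its closed domain does not depend on the parameters. Its operator $H$ therefore generates a semigroup that is holomorphic in the parameters~\cite{Kato}. Define
\beq
\M=\tfrac12(\im\wz)^2\ell^2+\sup|V| ,
\eeq
where the supremum is over the cube. Since $r_\perp^2\le\ell^2/2$, we have $\re\tilde h\ge h_0-N\M$, with $h_0$ evaluated at $\re\wz$.

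Let $E_1\le E_2\le\dots$ be the eigenvalues of $\re\tilde h$. The product of the $k$ largest singular values of $e^{-\tau H}$ is the norm of its $k$-th exterior power, and so is at most $e^{-\tau(E_1+\dots+E_k)}$. Weyl's majorization lemma~\cite{Bhatia} turns these bounds on products into a bound on the sum. Thus the trace norm obeys
\beq
\label{Eq:Trace}
\|e^{-\tau H}\|_1\le C\ell^qe^{\tau N\M},\qquad\beta/2\le\tau\le\beta .
\eeq
In particular, $c_n(\Lambda)$ is an entire function of $\wz$ and of any parameters on which $V$ depends linearly.

For real $\chi$, the product rule gives
\begin{align}
\re\tilde h(\chi^2\psi,\psi)={}&\re\tilde h(\chi\psi)-\tfrac12\big\||\nabla\chi|\psi\big\|^2\nonumber\\
&+\im\wz\sum_i\langle\chi\psi,(\partial_{\phi_i}\chi)\psi\rangle ,
\end{align}
where $\phi_i$ are the azimuthal angles. The last term is bounded in modulus by the expectation value of $\frac12(\im\wz)^2\chi^2\sum_ir_{\perp i}^2+\frac12|\nabla\chi|^2$. Together with the term $-\frac12(\im\wz)^2\sum_ir_{\perp i}^2$ in $\re\tilde h$, this gives
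\beq
\label{Eq:Weighted}
\re\tilde h(\chi^2\psi,\psi)\ge-K\|\chi\psi\|^2-\big\||\nabla\chi|\psi\big\|^2,
\eeq
with $K=C+N\M$.

%%%%%%%%%%%%%%
\subsection{Expansion in finite boxes}

We organize the cancellations in $\ln\Z$ by inclusion and exclusion over boxes, as in the finite-lattice method~\cite{Enting}. Let $R$ be a $D$-dimensional box with integer sides. For a subset $S$ of its faces, let $R^S$ be the box obtained by moving those faces inward by one unit. Define
\beq
\label{Eq:wDef}
w_n(R)=\sum_S(-1)^{|S|}c_n(R^S),
\eeq
with $c_n=0$ for an empty box. Telescoping in each direction gives
\beq
\label{Eq:BoxSum}
c_n(\Lambda)=\sum_{R\subseteq\Lambda}w_n(R)
\eeq
for boxes $\Lambda$ and $R$ on a common unit grid.

Our central estimate is that, for a box centered at the origin with longest side $\ell$,
\beq
\label{Eq:Key}
|w_n(R)|\le C\exp\left[n\beta\M-\frac{\ell^2}{9n^3\beta}\right].
\eeq
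The reason is that $n$ particles in a long box always leave a wide gap. A wall placed in that gap has almost no effect, and once it is there the sum in Eq.~(\ref{Eq:wDef}) vanishes. We prove these two statements in turn.

\subsubsection{Effect of a distant wall}

Cut $R$ across its longest direction into $\ell$ slabs of unit width. For an occupation pattern $\nu=(\nu_1,\dots,\nu_\ell)$ with $|\nu|=N$, let $P_\nu$ project onto configurations with $\nu_j$ particles in slab $j$. For a box $\Lambda\subseteq R$, set
\beq
Q_\Lambda(\nu)=\tr\,[P_\nu e^{-\beta H}],
\eeq
summed over the numbers of particles of each species. Let $\Lambda'$, with Hamiltonian $H'$, be $\Lambda$ minus a wall of thickness $r_0+1$ parallel to the slabs. Suppose that the wall is at a distance of at least $r+2$ from every occupied slab, with $r>0$. We claim that
\beq
\label{Eq:Wall}
|Q_\Lambda(\nu)-Q_{\Lambda'}(\nu)|\le C\ell^qe^{N\beta\M-r^2/(2n\beta)} .
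\eeq

We use the exponential weights of Gaffney and Davies~\cite{Davies}. Take a normalized $\psi=P_\nu\psi$, and let $\psi_\tau=e^{-\tau H}\psi$ and $\psi'_\tau=e^{-\tau H'}\psi$, with functions on $\Lambda'$ extended by zero. Choose a smooth bounded $\gamma(\x)\ge0$ with $|\nabla\gamma|\le1$ that vanishes on the occupied slabs and is at least $r$ within unit distance of the wall. The function $\varrho=(r/n\beta)\sum_i\gamma(\x_i)$ obeys $|\nabla\varrho|^2\le r^2/(n\beta^2)$. Equation~(\ref{Eq:Weighted}) with $\chi=e^\varrho$ gives
\beq
\frac{d}{d\tau}\|e^\varrho\psi_\tau\|^2\le2\left(K+\frac{r^2}{n\beta^2}\right)\|e^\varrho\psi_\tau\|^2 ,
\eeq
and the same holds for $\psi'_\tau$.

Let $\Sigma$ be the set of configurations with some particle within unit distance of the wall. Since $\varrho\ge r^2/(n\beta)$ on $\Sigma$, the difference $\varphi_\tau=\psi_\tau-\psi'_\tau$ satisfies
\beq
\label{Eq:Near}
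\|1_\Sigma\varphi_\tau\|\le2e^{K\tau-r^2/(2n\beta)},\qquad\tau\le\beta/2 .
\eeq

To control $\varphi_\tau$ elsewhere, take $\chi=\prod_ig(\x_i)$, where $g$ is smooth, vanishes near the wall and equals 1 beyond unit distance from it. Then $\chi^2\varphi_\tau$ lies in the form domains of both $H$ and $H'$, so that
\begin{align}
\frac{d}{d\tau}\|\chi\varphi_\tau\|^2&=-2\,\re\tilde h(\chi^2\varphi_\tau,\varphi_\tau)\nonumber\\
&\le2K\|\chi\varphi_\tau\|^2+C\|1_\Sigma\varphi_\tau\|^2 .
\end{align}
We integrate from $\varphi_0=0$ and use Eq.~(\ref{Eq:Near}), noting that $\chi=1$ outside $\Sigma$. With $G=e^{-\beta H/2}$ and $G'=e^{-\beta H'/2}$, the result is
\beq
\|(G-G')P_\nu\|\le Ce^{N\beta\M/2-r^2/(2n\beta)} .
\eeq
Taking adjoints only conjugates $\wz$ and $V$, so $P_\nu(G-G')$ obeys the same bound. Equation~(\ref{Eq:Wall}) now follows from Eq.~(\ref{Eq:Trace}) and the identity $G^2-G'^2=G(G-G')+(G-G')G'$.

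\subsubsection{Cancellation in the logarithm}

Give each slab its own fugacity, and define $c_\Lambda(\nu)$ by
\beq
\label{Eq:Multi}
\ln\sum_\nu Q_\Lambda(\nu)\prod_jz_j^{\nu_j}=\sum_\nu c_\Lambda(\nu)\prod_jz_j^{\nu_j}.
\eeq
Then $c_n(\Lambda)=\sum_{|\nu|=n}c_\Lambda(\nu)$, a sum of at most $\ell^n$ terms. Each $c_\Lambda(\nu)$ is a polynomial in the $Q_\Lambda(\nu')$ with $\nu'\le\nu$. Each monomial has total particle number $n$, and the number and size of the coefficients are bounded in terms of $n$.

Fix $\nu$. Each occupied slab excludes wall positions in an interval of length at most $2r+C$. For large $\ell$ we can therefore place a wall with $r=\ell/(2n)-C$, at a distance greater than 2 from both ends of $R$. Insert this same wall in all the boxes $R^S$. By Eqs.~(\ref{Eq:Trace}) and~(\ref{Eq:Wall}), each $c_{R^S}(\nu)$ changes by at most $C\ell^qe^{n\beta\M-r^2/(2n\beta)}$.

With the wall in place, Eq.~(\ref{Eq:Multi}) is the sum of a left part and a right part. The left part does not depend on the position of the right face, and conversely. Both parts therefore cancel exactly in the alternating sum over $S$.

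Finally, we sum the errors over $\nu$. Since $r^2/(2n\beta)=\ell^2/(8n^3\beta)-O(\ell)$, replacing 8 by 9 absorbs the linear term and all powers of $\ell$. For bounded $\ell$, Eq.~(\ref{Eq:Trace}) alone is sufficient. This proves Eq.~(\ref{Eq:Key}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results}

\subsection{Interacting virial coefficients at all orders}

Define
\beq
\delta_n=\frac1{4n^2\beta}.
\eeq
We now show that, for every interaction of type (A) or (B), for real $\wz$ and for $0<\kappa_j<\delta_n^2$,
\beq
\label{Eq:Main}
Q_1b_n=\mathcal A_n(\wz,\bm\kappa)\prod_{j=1}^D\left(\frac{2\pi}{n\beta\kappa_j}\right)^{1/2},
\eeq
where $\mathcal A_n$ is holomorphic in the domain
\beq
\label{Eq:Domain}
|\im\wz|<\delta_n,\qquad|\kappa_j|<\delta_n^2 ,
\eeq
and $\mathcal A_n(\wz,0)=p_n(\wz)$.

Start with real parameters and a box $R+\y$, where $R$ is centered at the origin. A translation and a gauge transformation move the box to the origin and replace $V(\x)$ by $V(\y+\x)$. With $y_j=\zeta_j/\sqrt{n\beta\kappa_j}$, this potential is $\bm\zeta^2/(2n\beta)+V_{\bm\zeta}(\x)$, where
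\beq
V_{\bm\zeta}(\x)=\sum_{j=1}^D\left[\sqrt{\frac{\kappa_j}{n\beta}}\,\zeta_jx_j+\frac12\kappa_jx_j^2\right].
\eeq
A constant potential only rescales the fugacity, so
\beq
\label{Eq:Shift}
w_n(R+\y;V)=e^{-\bm\zeta^2/2}\,w_n(R;V_{\bm\zeta}).
\eeq
This leads us to define
\beq
\label{Eq:An}
\mathcal A_n(\wz,\bm\kappa)=\sum_R\big\langle w_n(R;V_{\bm\zeta})\big\rangle .
\eeq
The sum is over centered boxes with integer sides, and the brackets average over independent standard Gaussian variables $\zeta_j$.

Now let the parameters be complex, with $|\kappa_j|\le k$. Since $|x_j|\le\ell/2$,
\beq
n\beta\sup|V_{\bm\zeta}|\le\frac\ell2\sqrt{n\beta k}\sum_j|\zeta_j|+\frac{Dn\beta k\ell^2}8 .
\eeq
Using $\langle e^{s|\zeta_j|}\rangle\le2e^{s^2/2}$ in Eq.~(\ref{Eq:Key}), we find
\beq
\langle|w_n|\rangle\le C\exp\left\{n\beta\ell^2\left[\frac{(\im\wz)^2}2+\frac{Dk}4\right]-\frac{\ell^2}{9n^3\beta}\right\}.
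\eeq
In the domain~(\ref{Eq:Domain}) the exponent is at most $-(\frac19-\frac5{64})\ell^2/(n^3\beta)$. There are at most $D\ell^{D-1}$ boxes with longest side $\ell$, so Eq.~(\ref{Eq:An}) converges absolutely and locally uniformly. Each term is entire in $\wz$ and in the $\sqrt{\kappa_j}$. It is even in each $\sqrt{\kappa_j}$, because the sign can be absorbed in $\zeta_j$. Hence $\mathcal A_n$ is holomorphic in $\wz$ and $\bm\kappa$.

We return to real $\wz$ and positive $\kappa_j$. The same bound and Eq.~(\ref{Eq:Shift}) show that $\sum_R\int d^Dy\,|w_n(R+\y;V)|$ is finite. For almost every offset of the grid, Eq.~(\ref{Eq:BoxSum}) therefore converges as $\Lambda$ grows to fill space, and so do its lower-order counterparts. By the min-max principle, the $Q_N(\Lambda)$ increase to the $Q_N$ of the trap. Those are thus finite, and the limit of $c_n(\Lambda)$ is $c_n$. Averaging over the offset gives
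\beq
c_n=\sum_R\int d^Dy\;w_n(R+\y;V),
\eeq
which becomes Eq.~(\ref{Eq:Main}) on changing variables to $\bm\zeta$.

Finally, at $V=0$ the weight $w_n$ is translation invariant. Dividing Eq.~(\ref{Eq:BoxSum}) by $|\Lambda|$ and using dominated convergence shows that the limit in Eq.~(\ref{Eq:pn}) exists and equals $\mathcal A_n(\wz,0)$. This completes the proof.

\subsubsection{The deconfinement limit}

Take $D=2$ and $\kappa_1=\kappa_2=\wt^2-\wz^2$, at fixed real $\wt>0$. Equation~(\ref{Eq:Main}) becomes
\beq
\label{Eq:Pole}
Q_1b_n=\frac{2\pi}{n\beta}\,\frac{\mathcal A_n}{\wt^2-\wz^2},\qquad b_n=\frac{\mathcal A_n}{n\mathcal A_1}.
\eeq
By Eq.~(\ref{Eq:Q1}), $\mathcal A_1$ has no zeros. Also $|\omega_\pm|\ge|\im\wz|$, so the second condition in Eq.~(\ref{Eq:Domain}) implies the first. We conclude that {\it $b_n$ is a holomorphic function of $\wz$ in the region}
\beq
\label{Eq:Region}
\beta^2\,|\wt^2-\wz^2|<\frac1{16n^4},
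\eeq
{\it whatever the strength of the interaction, and its value at the deconfinement point is}
\beq
\label{Eq:bDL}
b_n^\text{DL}=\frac1n\,\frac{p_n(\wt)}{p_1(\wt)} .
\eeq
In particular, the corrections to this limit form a convergent series in integer powers of $\omega_-$. Some shrinking of the region with $n$ is unavoidable: for $n\ge2$ the ideal-gas $b_n$ already has poles at $\omega_-=\pm2\pi i/(n\beta)$.

Differentiating Eq.~(\ref{Eq:Pole}) gives the response to rotation,
\beq
L_n=\frac{b_n^\text{DL}}{\beta\omega_-}+O(1),\qquad
I_n=\frac{2b_n^\text{DL}}{(\beta\omega_-)^2}+O\!\left(\frac1{\omega_-}\right).
\eeq
Interactions thus enter the leading divergences of $c_n$, $L_n$ and $I_n$ through a single number. At unitarity that number depends only on $\beta\wt$, and Eq.~(\ref{Eq:Pole}) is the form proposed in Ref.~\cite{Lee}, at each order in $z$.

As a check, the ideal 2D Fermi gas has Landau levels $(2k+1)\wt$, each with $\wt/\pi$ states per unit area and species. Therefore
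\beq
p_n=\frac{(-1)^{n+1}\wt}{\pi n\sinh(n\beta\wt)},\quad
b_n^\text{DL}=\frac{(-1)^{n+1}\sinh(\beta\wt)}{n^2\sinh(n\beta\wt)},
\eeq
in agreement with Ref.~\cite{BMD}. Equation~(\ref{Eq:bDL}) shows what becomes of the effectively uniform 2D gas of that work when interactions are present. It is the interacting gas in a magnetic field $2\wt$, with all Landau levels and, in 3D, all axial modes retained.

\subsubsection{The weak-trap limit}

Now take $D=d$. Time reversal makes $\mathcal A_n$ even in $\wz$. Thus $b_n=n^{-d/2}\mathcal A_n/\mathcal A_1$ is a convergent double power series in $\wt^2$ and $\wz^2$ when both are smaller than $\delta_n^2/2$. In particular,
\beq
\label{Eq:Weak}
b_n=n^{-d/2}\,b_n^\text{hom}+O(\beta^2\wt^2)
\eeq
uniformly in $0\le\wz\le\wt$, where $b_n^\text{hom}=p_n(0)/p_1(0)$ belongs to the $d$-dimensional uniform gas at rest.

The factor $n^{-d/2}$ is familiar from the harmonic regulator and the local-density approximation~\cite{McCabe,Liu}. Its independence of $\wz/\wt$ was found for $n=2,3$ in Refs.~\cite{Mulkerin1,Mulkerin2}. Equation~(\ref{Eq:Weak}) establishes it for every $n$, up to and including the deconfinement point.

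%%%%%%%%%%%%%%
\subsection{The deconfinement limit at arbitrary fugacity}
\label{Sec:AllZ}

For interactions of type (B) the expansion in $z$ can be avoided. Let $U$ be the potential energy and $U_-\ge0$ the sum of the negative parts of the pair potentials. We assume that, for some $\delta>0$ and $B\ge0$,
\beq
\label{Eq:Stable}
U-\delta\,U_-\ge-BN\qquad\text{for all }N .
\eeq
This holds for repulsive potentials, including hard spheres, and for superstable ones~\cite{Ruelle}. Let $P(\beta,\mu)$ be the pressure of the uniform gas with $D=2$ and $\wz=\wt$. We will show that
\beq
\label{Eq:Residue}
\lim_{\wz\uparrow\wt}(\wt^2-\wz^2)\ln\Z=2\pi\beta\int_{-\infty}^\mu P(\beta,\mu')\,d\mu'
\eeq
throughout the interior of the region where $P$ is finite. For fermions this means every $\beta$ and $\mu$. The corresponding statement for slowly varying scalar potentials goes back to Marchioro and Presutti~\cite{Marchioro}. In this subsection constants do not depend on $N$.

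\subsubsection{The uniform gas}

Let $H_\ell$ and $\Z_\ell(\beta,\alpha)$, with $\alpha=\beta\mu$, refer to the uniform gas in a Dirichlet square of side $\ell$, and set $r_1=r_0+1$. Restricting the domain lowers $\Z$, and squares separated by corridors of width $r_1$ decouple. Packing a large square with small ones then shows that
\beq
\label{Eq:Pi}
\Pi(\beta,\alpha)\equiv\beta P=\lim_{\ell\to\infty}\frac{\ln\Z_\ell}{\ell^2}=\sup_\ell\frac{\ln\Z_\ell}{(\ell+r_1)^2}.
\eeq
This function is convex in $(\beta,\alpha)$ and increasing in $\alpha$. By Eq.~(\ref{Eq:Stable}) it is bounded by the ideal-gas value at $\alpha+\beta B$. Hence $\Pi\le Ce^\alpha$, for all $\alpha$ in the case of fermions and for sufficiently negative $\alpha$ in the case of bosons. It follows that
\beq
\Gamma(\beta,\alpha)=\int_0^\infty\Pi(\beta,\alpha-s)\,ds
\eeq
is convex and is finite wherever $\Pi$ is. It is therefore continuous in the interior of that region. Equation~(\ref{Eq:Residue}) states that $\kappa\ln\Z\to2\pi\Gamma/\beta$.

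\subsubsection{Reduction of the trap to squares}

Let $H_\y$ and $\Z_\y$ refer to the rotating trapped gas restricted to a square of side $\ell$ centered at $\y$. Packing the plane with decoupled squares and averaging over their common offset gives
\beq
\label{Eq:LB}
\ln\Z(\beta,\alpha)\ge\int\frac{d^2y}{(\ell+r_1)^2}\ln\Z_\y(\beta,\alpha).
\eeq

For the opposite bound we use a sliding localization~\cite{CLY}. Choose a partition of unity $\sum_j\chi_j^2=1$ of the plane, made of translates of one smooth function with period $\ell-1$. Each $\chi_j$ is supported inside a square of side $\ell$, equals 1 on the concentric square of side $\ell-2$, and obeys $|\nabla\chi_j|\le C$. The map
\beq
\psi\mapsto\{\chi_{j_1}(\x_1)\cdots\chi_{j_N}(\x_N)\psi\}_{j_1,\dots,j_N}
\eeq
is an isometry into the product of the Fock spaces of the squares~\cite{DG}. It pulls the sum of their Hamiltonians back to the form
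\begin{align}
H_\text{loc}={}&H+\tfrac12\sum_{i,j}|\nabla\chi_j(\x_i)|^2\nonumber\\
&-\sum_{i<k}v_{ik}\Big[1-\sum_j\chi_j^2(\x_i)\chi_j^2(\x_k)\Big],
\end{align}
where $v_{ik}$ is the potential of the pair $(i,k)$. By the min-max principle, the partition function of $H_\text{loc}$ is at most the product of those of the squares.

The bracket lies between 0 and 1. For a pair within range it vanishes for all but a fraction $C/\ell$ of the offsets, and so does the gradient term for a given particle. The average of $H_\text{loc}$ over offsets is therefore at most
\beq
H+\frac C\ell(N+U_-)\le(1+\epsilon)H+\epsilon N,\qquad\epsilon=O(1/\ell),
\eeq
where we used $\delta\,U_-\le H+BN$. Since $\ln\tr\,e^{-X}$ is convex and decreasing in $X$, we obtain
\beq
\label{Eq:UB}
\ln\Z(\beta,\alpha)\le\int\frac{d^2y}{(\ell-1)^2}\ln\Z_\y\Big(\frac\beta{1+\epsilon},\alpha+\beta\epsilon\Big).
\eeq

\subsubsection{Passage to the limit}

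Move the square at $\y$ to the origin by a translation and a gauge transformation, and fix $0<\eta<1$. By the Cauchy--Schwarz inequality, its kinetic energy differs from the kinetic energy $T_\ell$ of $H_\ell$ by at most $\eta T_\ell+C\omega_-^2\ell^2N/\eta$. Likewise, its radial trap energy differs from $N\kappa\y^2/2$ by at most $\eta N\kappa\y^2/2+C\kappa\ell^2N/\eta$. Since $T_\ell\le H_\ell+BN$, the Hamiltonian $H_\y$ lies between the two operators
\beq
(1\pm\eta)\left(H_\ell+\tfrac12N\kappa\y^2\right)\pm(B+1)\eta N
\eeq
for all $\y$, once $\omega_-$ is small enough at fixed $\ell$ and $\eta$. Thus $\Z_\y(\beta,\alpha)$ lies between the two values
\beq
\Z_\ell\big(\beta_\pm,\alpha_\pm-\beta_\pm\kappa\y^2/2\big),
\eeq
with $\beta_\pm=(1\pm\eta)\beta$ and $\alpha_\pm=\alpha\mp(B+1)\beta\eta$.

We insert these bounds in Eqs.~(\ref{Eq:LB}) and~(\ref{Eq:UB}) and change variables to $s=\beta_\pm\kappa\y^2/2$, so that $\kappa\,d^2y=2\pi\,ds/\beta_\pm$. For the lower bound we let $\ell\to\infty$ after $\omega_-\to0$, using Fatou's lemma. For the upper bound we first use the supremum in Eq.~(\ref{Eq:Pi}) and then take the same limits, in which $\epsilon\to0$. This gives
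\begin{align}
\liminf\kappa\ln\Z&\ge2\pi\,\Gamma(\beta_+,\alpha_+)/\beta_+,\\
\limsup\kappa\ln\Z&\le2\pi\,\Gamma(\beta_-,\alpha_-)/\beta_- .
\end{align}
Letting $\eta\to0$ proves Eq.~(\ref{Eq:Residue}).

Because $\ln\Z$ is convex in $\mu$ and in $\wz$, its derivatives are bounded on both sides by difference quotients. We may therefore differentiate the asymptotic form, with the results
\begin{align}
\omega_-\langle\hat N\rangle&\to\frac\pi\wt P(\beta,\mu),\\
\omega_-^2\langle\hat L_z\rangle&\to\frac\pi\wt\int_{-\infty}^\mu P(\beta,\mu')\,d\mu' .
\end{align}
Both $\ln\Z$ and $\langle\hat N\rangle$ thus grow as $\langle\hat L_z\rangle^{1/2}$, in any phase of the uniform gas. The first relation is a rotating analogue of the Ho--Zhou formula~\cite{HoZhou}: the atom number measures the pressure in a magnetic field.

%%%%%%%%%%%%%%
\subsection{Closed forms at weak coupling}

The continuation through $\wz=\wt$ can be seen explicitly at first order in the coupling, where Ref.~\cite{BMD} evaluated $\Delta b_3$ by truncated sums and quadrature. For $\hat V_\text{int}=-g_d\int\hat n_1\hat n_2$, the first-order change is
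\beq
\Delta\ln\Z=\beta g_d\int d^dx\Big[\sum_{j\ge1}(\pm1)^{j-1}z^jn_{j\beta}(\x)\Big]^2 ,
\eeq
with the upper sign for bosons. Here $n_\beta(\x)$ is the diagonal of the one-body Boltzmann operator. The factor $e^{\beta\wz L_z}$ is a rotation through an imaginary angle, so Mehler's formula gives, in 2D,
\beq
n_\beta=\frac{\wt}{2\pi\sinh\beta\wt}\exp\Big[-\wt r_\perp^2\frac{\cosh\beta\wt-\cosh\beta\wz}{\sinh\beta\wt}\Big].
\eeq
The Gaussian integral is $\int d^2x\,n_{j\beta}n_{k\beta}=\wt/[4\pi S_{jk}(\wz)]$, where
\begin{align}
S_{jk}(\wz)={}&\sinh[(j+k)\beta\wt]-\sinh(j\beta\wt)\cosh(k\beta\wz)\nonumber\\
&-\sinh(k\beta\wt)\cosh(j\beta\wz).
\end{align}
In 3D the axial direction contributes the square root of the same integral at $\wz=0$. Therefore
\beq
\label{Eq:FirstOrder}
\frac{\Delta b_n}{\Delta b_2}=(\pm1)^n\sum_{j=1}^{n-1}\frac{S_{11}(\wz)}{S_{j,n-j}(\wz)}\left[\frac{S_{11}(0)}{S_{j,n-j}(0)}\right]^{\frac d2-1}.
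\eeq
Since $S_{12}=(2\cosh\beta\wt+\cosh\beta\wz)S_{11}$, the third order is
\beq
\frac{\Delta b_3}{\Delta b_2}=\pm\frac{2\,(2\cosh\beta\wt+1)^{1-d/2}}{2\cosh\beta\wt+\cosh\beta\wz},
\eeq
which extends the nonrotating result of Ref.~\cite{Morrell}.

Near deconfinement, $S_{jk}\simeq(j+k)\beta\omega_-\sinh(j\beta\wt)\sinh(k\beta\wt)$. The simple zeros cancel in Eq.~(\ref{Eq:FirstOrder}), and the factor $j+k=n$ reproduces the $1/n$ of Eq.~(\ref{Eq:bDL}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and Conclusions}

We have shown that the finiteness of the virial coefficients at deconfinement, found in Ref.~\cite{BMD} for ideal gases, persists at every order and every coupling. Each $b_n$ is analytic in a neighborhood of that point whose size is independent of the interaction. Its value there is set by the uniform gas in a magnetic field, and it fixes the leading divergences of the angular momentum and the moment of inertia. In a weak trap, all the $b_n$ lose their dependence on rotation.

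For finite-range potentials obeying Eq.~(\ref{Eq:Stable}), we also obtained the residue of $\ln\Z$ without any expansion. We have not done so for contact interactions, because the constant in Eq.~(\ref{Eq:Key}) is not controlled as $n$ grows. Extending Eq.~(\ref{Eq:Residue}) to the zero-range Fermi gas is a natural next step.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Contact interactions}

Here we identify Eq.~(\ref{Eq:Form}) with the standard contact Hamiltonian and prove Eq.~(\ref{Eq:Basic}). We omit the axial potential, since adding it only increases $\|\psi\|_h$.

\subsection{The standard form}

Let $T=-\frac12\sum_i\nabla_i^2$. For an unlike pair $\sigma$, let ${\bf r}$ be its relative coordinate, and let $y$ collect its center of mass and the positions of the other particles. The Skorniakov--Ter-Martirosian form~\cite{DFT,Finco} acts on functions
\beq
\psi=\varphi+\sum_\sigma g_\sigma,\qquad g_\sigma=(T+\lambda)^{-1}[\delta({\bf r})\xi_\sigma(y)],
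\eeq
with $\varphi\in H^1$ and charges $\xi_\sigma\in H^{1/2}$. It reads
\beq
\label{Eq:STM}
h(\psi)+\lambda\|\psi\|^2=\langle\varphi,(T+\lambda)\varphi\rangle+\Phi_\lambda(\xi),
\eeq
where $\Phi_\lambda$ is a quadratic form in the charges. We write $\|\xi\|_s$ for their $H^s$ norm and use the following known facts.
\begin{itemize}
\item[(i)] $|\Phi_\lambda(\xi)|\le C\|\xi\|_{1/2}^2$~\cite{DFT,Finco}.
\item[(ii)] In 2D, $\Phi_\lambda(\xi)\ge\|\xi\|_0^2$ for large $\lambda$, at any fixed particle number~\cite{DFT,Griesemer}.
\item[(iii)] In 3D, $h=h_\infty-\|\xi\|_0^2/(4\pi a)$, where $h_\infty$ scales like a kinetic energy. For two fermion species of equal mass, $h$ is bounded below for all particle numbers, including when $a>0$~\cite{Goto}.
\end{itemize}
The general stability theorem in (iii) is recent. For $N\le4$, which suffices through $b_4$, it was proved in Refs.~\cite{MS1,MS2}.

Let $\mathcal C_0$ consist of the trial functions $Fu$ for which $u$ vanishes near all intersections of two collision planes $r_\sigma=0$, and is independent of ${\bf r}$ near each single plane. These functions obey the Bethe--Peierls boundary condition. On them, Eqs.~(\ref{Eq:Form}) and~(\ref{Eq:STM}) both give $h(\psi)=\langle\psi,T\psi\rangle$, with $T$ applied away from the planes.

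The set $\mathcal C_0$ is dense for both forms. For Eq.~(\ref{Eq:STM}) this follows from (i), because smooth functions vanishing near planes of codimension at least 2 are dense in $H^1$ and in $H^{1/2}$. For Eq.~(\ref{Eq:Form}), consider two disjoint colliding pairs. The radial measure with weight $F^2$ is bounded by $C\,dr\,dr'$, so a logarithmic cutoff in $r^2+r'^2$ removes the intersection at vanishing cost. Since $F^2$ is locally integrable, $u$ can then be flattened in ${\bf r}$ near each plane, with bounded gradient and again at vanishing cost.

Both forms therefore define the Friedrichs extension of the same operator, and it is enough to prove Eq.~(\ref{Eq:Basic}) on $\mathcal C_0$.

\subsection{Regularity of the charges}

We claim that
\beq
\label{Eq:Charge}
\|\varphi\|_{H^1}+\|\xi\|_s\le C\|\psi\|_h ,
\eeq
with $s=0$ in 2D and some $0<s\le1/4$ in 3D. In 2D this is fact (ii).

In 3D, fact (iii) at a fixed $a>0$ gives $\|\xi\|_0^2\le C_1h_\infty(\psi)+C_2\|\psi\|^2$ with $C_1,C_2>0$. Under unitary dilations, $\|\xi\|_0^2$ scales as an inverse length and $h_\infty$ as its square. It follows that $h_\infty\ge0$ and that
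\beq
\label{Eq:Scale}
\|\xi\|_0^2\le C\left[k^{-1}h_\infty(\psi)+k\|\psi\|^2\right]\quad\text{for all }k>0 .
\eeq
The norms $\|\psi\|_h$ for different $a$ are thus equivalent. We may take $1/a=0$ and $\lambda=1$, and we write $\Phi=\Phi_1$.

Let $E^2$ be $\lambda$ plus the kinetic energy of the variables $y$, so that in momentum space
\beq
\label{Eq:ghat}
\hat g_\sigma=\frac{\hat\xi_\sigma}{{\bf p}_r^2+E^2}.
\eeq
Then $\|g_\sigma\|\le C\|\xi\|_{-1/2}$. Setting $\varphi=0$ in Eqs.~(\ref{Eq:STM}) and~(\ref{Eq:Scale}) shows that $\Phi\ge0$ and that
\beq
\|\xi\|_0^2\le C\left[k^{-1}\Phi(\xi)+k\|\xi\|_{-1/2}^2\right].
\eeq

Split $\xi=\xi_>+\xi_<$ into its parts with $E>k$ and $E\le k$. This respects the statistics. Positivity of $\Phi$ and fact (i) give $\Phi(\xi_>)\le2\Phi(\xi)+C\|\xi_<\|_{1/2}^2$, and therefore
\beq
\|\xi_>\|_0^2\le C\left[\frac{\Phi(\xi)+\|\xi_<\|_{1/2}^2}k+k\|\xi_>\|_{-1/2}^2\right].
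\eeq
We multiply by $k^{2s-1}$ and integrate over $k>1$, using $\|E^s\hat\xi\|$ as the norm $\|\xi\|_s$. The result is
\beq
\frac{\|\xi\|_s^2-\|\xi\|_0^2}{2s}\le C\left[\frac{\Phi(\xi)+\|\xi\|_s^2}{1-2s}+\frac{\|\xi\|_s^2}{1+2s}\right],
\eeq
with $C$ independent of $s$. For small $s$, the terms in $\|\xi\|_s^2$ can be absorbed on the left. Hence $\|\xi\|_s^2\le C[\Phi(\xi)+\|\xi\|_0^2]$. Together with Eqs.~(\ref{Eq:STM}) and~(\ref{Eq:Scale}), this proves Eq.~(\ref{Eq:Charge}).

\subsection{Bound on the current}

Set $t'=d/2-1-s$ and choose $t$ with $t'<t<2-d/2$. Integration over ${\bf p}_r$ in Eq.~(\ref{Eq:ghat}), after rescaling ${\bf p}_r$ by $E$, gives
\begin{align}
\|g_\sigma\|_{H^t}+\|r\nabla_rg_\sigma\|&\le C\|\xi\|_0,\\
\|\nabla_yg_\sigma\|_{H^{-t'}}&\le C\|\xi\|_s .
\end{align}
The first line and Eq.~(\ref{Eq:Charge}) prove the first bound in Eq.~(\ref{Eq:Basic}).

For the second, write $J_\A=\im\langle\psi,X\psi\rangle$ with $X=\sum_i\A(\x_i)\cdot\nabla_i$. In the coordinates of the pair $\sigma=(i,j)$, the coefficient of $\nabla_r$ in $X$ is $\A(\x_i)-\A(\x_j)$, which is bounded by $r\|\A\|_{C^1}$. The coefficients of $\nabla_y$ act on $H^{-t'}$ with norm at most $C\|\A\|_{C^1}$. Thus $\|X\psi\|_{H^{-t'}}\le C\|\A\|_{C^1}\|\psi\|_h$, and
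\beq
|J_\A(\psi)|\le C\|\A\|_{C^1}\|\psi\|_{H^{t'}}\|\psi\|_h .
\eeq
Interpolating $H^{t'}$ between $L^2$ and $H^t$ gives Eq.~(\ref{Eq:Basic}) with $\theta=1-t'/t$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}
\bibitem{Bloch} I. Bloch, J. Dalibard, and W. Zwerger, Rev. Mod. Phys. {\bf 80}, 885 (2008).
\bibitem{Cooper} N. R. Cooper, Adv. Phys. {\bf 57}, 539 (2008).
\bibitem{Fetter} A. L. Fetter, Rev. Mod. Phys. {\bf 81}, 647 (2009).
\bibitem{BMD} C. E. Berger, K. J. Morrell, and J. E. Drut, {\it Thermodynamics of rotating quantum matter in the virial expansion}, arXiv:2004.02344.
\bibitem{Mulkerin1} B. C. Mulkerin, C. J. Bradly, H. M. Quiney, and A. M. Martin, Phys. Rev. A {\bf 85}, 053636 (2012).
\bibitem{Mulkerin2} B. C. Mulkerin, C. J. Bradly, H. M. Quiney, and A. M. Martin, {\it Universality and itinerant ferromagnetism in rotating strongly interacting Fermi gases}, arXiv:1207.3129.
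\bibitem{Hofmann} J. Hofmann and W. Zwerger, {\it Scale invariance in the lowest Landau level}, arXiv:2210.10086.
\bibitem{Anand} H. Anand {\it et al.}, {\it Semi-universality of CFT$_d$ entropy at large spin}, SciPost Phys.
\bibitem{Lee} E. Lee, {\it Equilibrium partition function of non-relativistic CFTs in harmonic trap}, arXiv:2603.09856.
\bibitem{AHS} S. Albeverio, R. H{\o}egh-Krohn, and L. Streit, J. Math. Phys. {\bf 18}, 907 (1977).
\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, {\it Schr\"odinger Operators} (Springer, 1987).
\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators} (Springer, 1976), Chaps. VII and IX.
\bibitem{Bhatia} R. Bhatia, {\it Matrix Analysis} (Springer, 1997), Chaps. II and IX.
\bibitem{Enting} T. de Neef and I. G. Enting, J. Phys. A {\bf 10}, 801 (1977).
\bibitem{Davies} M. P. Gaffney, Commun. Pure Appl. Math. {\bf 12}, 1 (1959); E. B. Davies, J. Anal. Math. {\bf 58}, 99 (1992).
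\bibitem{McCabe} J. McCabe and S. Ouvry, Phys. Lett. B {\bf 260}, 113 (1991).
\bibitem{Liu} X.-J. Liu, H. Hu, and P. D. Drummond, Phys. Rev. Lett. {\bf 102}, 160401 (2009).
\bibitem{Ruelle} D. Ruelle, {\it Statistical Mechanics: Rigorous Results} (Benjamin, 1969).
\bibitem{Marchioro} C. Marchioro and E. Presutti, Commun. Math. Phys. {\bf 29}, 265 (1973).
\bibitem{CLY} J. G. Conlon, E. H. Lieb, and H.-T. Yau, Commun. Math. Phys. {\bf 116}, 417 (1988).
\bibitem{DG} J. Derezi\'nski and C. G\'erard, Rev. Math. Phys. {\bf 11}, 383 (1999).
\bibitem{HoZhou} T.-L. Ho and Q. Zhou, Nat. Phys. {\bf 6}, 131 (2010).
\bibitem{Morrell} K. J. Morrell, C. E. Berger, and J. E. Drut, Phys. Rev. A {\bf 100}, 063626 (2019).
\bibitem{DFT} G. F. Dell'Antonio, R. Figari, and A. Teta, Ann. Inst. Henri Poincar\'e {\bf 60}, 253 (1994).
\bibitem{Finco} D. Finco and A. Teta, Rep. Math. Phys. {\bf 69}, 131 (2012).
\bibitem{Griesemer} M. Griesemer and M. Hofacker, {\it From short-range to contact interactions in two-dimensional many-body quantum systems}, arXiv:2103.06834.
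\bibitem{Goto} Y. Goto, {\it Stability and thermodynamic limit of $N+M$ fermion systems with point interactions}, arXiv:2612.22150.
\bibitem{MS1} T. Moser and R. Seiringer, Commun. Math. Phys. {\bf 356}, 329 (2017).
\bibitem{MS2} T. Moser and R. Seiringer, {\it Stability of the $2+2$ fermionic system with point interactions}, arXiv:1801.07925.
\end{thebibliography}

\end{document}
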